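\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Se}{\mathbb S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\qgr}{qgr}
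\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title[Hilbert schemes of noncommutative planes]{On the automorphisms of the Hilbert scheme of a noncommutative plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for $n\ge 2$, every isomorphism between Hilbert schemes of $n$ points on noncommutative projective planes comes from a unique isomorphism of the planes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to describe all the isomorphisms between Hilbert schemes of points on noncommutative projective planes. These Hilbert schemes are ordinary smooth projective varieties, and we will approach them through their intersection form and their rational curves.

Let $S$ be a smooth projective surface. An automorphism of the Hilbert scheme $S^{[n]}$ is called \emph{natural} if it comes from an automorphism of $S$. Boissi\`ere \cite{Boi12} proved that $\Aut(S)$ and $\Aut(S^{[n]})$ have the same identity component. Belmans, Oberdieck and Rennemo \cite{BOR20} showed that if $S$ is weak Fano or of general type then all the automorphisms of $S^{[n]}$ are natural, unless $n=2$ and $S$ is a product of curves (see also Hayashi \cite{Hay20} for rational surfaces). Recently, Bansal, Sarkar and Vats \cite{BSV25} determined when there is a non-natural automorphism preserving the divisor of non-reduced subschemes, and Sarkar \cite{Sar26} proved that this divisor is always preserved if $S$ is neither K3 nor abelian.

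If $S$ is a Fano surface, then $S^{[n]}$ has deformations which are not Hilbert schemes of commutative surfaces. For $S=\PP^2$ they are obtained as follows. Let $A$ be a three-dimensional quadratic Artin--Schelter regular algebra, for example a Sklyanin algebra, a skew polynomial ring or the homogenised Weyl algebra. The category $\qgr A$ plays the role of the category of coherent sheaves on a \emph{noncommutative plane} $\PP_A$. Nevins and Stafford \cite{NS07} constructed a smooth projective variety $\Hilb^n(A)$ of dimension $2n$, which parametrises the torsion-free objects of $\qgr A$ with the numerical invariants of the ideal sheaf of $n$ points (see also De Naeghel and Van den Bergh \cite{DV04,DV05}). Hitchin \cite{Hit12} described the generic deformation of $(\PP^2)^{[n]}$ in terms of an elliptic curve and a translation, and Li \cite{Li14} identified it with the Hilbert scheme of a Sklyanin algebra and treated other del Pezzo surfaces as well.

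Belmans, Oberdieck and Rennemo asked whether their theorem survives such a deformation:

\begin{question}\cite[\S 1]{BOR20}\label{q}
Do all the automorphisms of the Hilbert scheme of points of a noncommutative Fano surface come from the surface?
\end{question}

We answer Question \ref{q} for the plane. There is no restriction on the algebra: its point scheme may be singular or non-reduced, and the algebra may be finite over its centre. By an isomorphism $\PP_A\to\PP_{A'}$ we mean an equivalence $\qgr A\to \qgr A'$ which takes $\OO(i)$ to $\OO(i)$ for all $i$ (see Definition \ref{d_iso} for a description in terms of linear algebra).

\begin{theorem}\label{t_main}
Let $A$ and $A'$ be three-dimensional quadratic Artin--Schelter regular algebras over $\C$ and let $n\ge 2$.

Then every isomorphism $\Hilb^n(A)\to\Hilb^n(A')$ is induced by a unique isomorphism $\PP_A\to\PP_{A'}$. In particular,
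$$\Aut(\Hilb^n(A))=\Aut(\PP_A).$$
\end{theorem}

The assumption $n\ge 2$ is needed, as $\Hilb^1(A)\cong\PP^2$ for every $A$. The automorphism group can now be read off from the relations of $A$. These are three bilinear forms, and they cut out the \emph{point scheme} $E\subseteq\PP^2\times\PP^2$ of $A$.

\begin{corollary}\label{c_elliptic}
Assume that the point scheme $E$ of $A$ is a smooth curve. Let $\tau=\OO_E(-1,1)\in\Pic^0(E)$, and let $\Gamma$ be the group of automorphisms of the elliptic curve $\Pic^0(E)$ which fix $0$ and $\tau$.

Then, for all $n\ge 2$, there is an exact sequence
$$1\to(\Z/3\Z)^2\to\Aut(\Hilb^n(A))\to\Gamma\to 1.$$
\end{corollary}

\medskip

The proofs in the commutative case descend an automorphism to the symmetric product and then lift it to $S^n$. Neither space is available here. We proceed instead in three steps.

First, the cubic form $\beta\mapsto\beta^3\cdot K_X^{2n-3}$ on the second cohomology of $X=\Hilb^n(A)$ singles out one extremal ray. The curves in this ray sweep out the locus $Z$ of collinear sheaves, which is the image of a $\PP^n$-bundle over $\PP^2$. This bundle remembers the multiplication $A_{n-1}\otimes A_1\to A_n$, and we show that this map determines $\PP_A$. Hence any isomorphism agrees along $Z$ with a natural one (see Theorem \ref{t_collinear}).

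Secondly, we relate $\Hilb^n(A)$ to $\Hilb^{n-1}(A)$ by a family of rational curves, and we deduce that only finitely many automorphisms fix $Z$ pointwise (see Theorem \ref{t_finite}).

Finally, $X$ is weak Fano, so its deformations are unobstructed. Together with the second step, this forces every isomorphism to be a limit of isomorphisms between Hilbert schemes of general planes. For these, the theorem follows from an open condition which can be checked on the commutative plane.

Several of these tools have a long history. Cubic forms are used to keep track of exceptional divisors on threefolds in \cite{CT18}. The contraction of $Z$ appears in \cite{ABCH13} for the commutative plane and in \cite{LZ18} for Sklyanin algebras, and Kronecker modules are attached to sheaves of rank one in \cite{DV04}. The first step is a Torelli theorem for Steiner bundles in the spirit of \cite{DK93}, and it rests on a noncommutative analogue of the linear Vosper theorem \cite{BSZ17}. The curves of the second step are modelled on the Hecke curves of \cite{NR75,HR04}.

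\medskip

We do not treat noncommutative quadrics or the other noncommutative del Pezzo surfaces, for which, as far as we know, Question \ref{q} is still open.

\section{Preliminary Results}

\subsection{Notations}\label{s_notation}
The ground field is $\C$, and $\PP(V)$ is the space of lines in $V$. A \emph{regular algebra} will be a three-dimensional Artin--Schelter regular algebra $A$, generated by a three-dimensional space $A_1$, with a three-dimensional space of relations $R\subseteq A_1\otimes A_1$. It is a noetherian domain with Hilbert series $(1-t)^{-3}$, and its opposite algebra is regular \cite{ATV90,ATV91}.

The category $\qgr A$ is the quotient of the category of finitely generated graded right $A$-modules by the finite-dimensional ones. We call its objects \emph{sheaves}. We write $\OO(i)$ for the image of $A(i)$, and we set $H^j(F)=\Ext^j(\OO,F)$. The following facts are standard (see \cite{AZ94,BP93,DV04,NS07}, and \cite[Theorem 4.1]{ATV91} for (e)).
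\begin{enumerate}
\item[(a)] $\Hom(\OO(i),\OO(j))=A_{j-i}$, acting by left multiplication, and $\Ext^1(\OO(i),\OO(j))=0$.
\item[(b)] There is an autoequivalence $\Se$ of $\qgr A$ with $\Se\OO(i)\cong\OO(i-3)$ and $\Ext^j(F,F')\cong\Ext^{2-j}(F',\Se F)^*$.
\item[(c)] The functor $\RHom(\OO\oplus\OO(1)\oplus\OO(2),-)$ identifies $D^b(\qgr A)$ with the bounded derived category of finite-dimensional modules over the endomorphism algebra $B$ of $\OO\oplus\OO(1)\oplus\OO(2)$. The Grothendieck group and its Euler form $\chi(-,-)$ are those of $\PP^2$.
\item[(d)] We have $\chi(F(k))=r\binom{k+2}{2}+d(k+1)+c$ for some integers $r,d,c$. We call $r=\rk F$ the \emph{rank} and $d=\deg F$ the \emph{degree} of $F$. If $F\neq 0$, this polynomial is positive for $k\gg0$.
\item[(e)] If $\rk T=\deg T=0$, then $\Ext^j(T,\OO(i))=0$ for $j\le 1$.
\end{enumerate}

A sheaf is \emph{torsion} if it has rank zero, and \emph{torsion-free} if it has no non-zero torsion subsheaf. By (d), a torsion sheaf has non-negative degree. If its degree is zero we call it \emph{zero-dimensional}; it then has $\chi\ge0$, with equality only for the zero sheaf. A non-zero map $F\to F'$ of torsion-free sheaves of rank one is injective, and so $\deg F\le\deg F'$. Note also that
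\begin{equation}\label{e_chi}
\deg F=\chi(F(-1))-\chi(F(-2)),\qquad \rk F+\deg F=\chi(F)-\chi(F(-1)).
\end{equation}
For flat families of sheaves, and for cohomology and base change, we refer to \cite{NS07}.

We say that $A$ is \emph{linear} if $\dim WA_1\le5$ for every two-dimensional subspace $W\subseteq A_1$, that is, if its point scheme surjects onto $\PP^2$. In this case $A$ is a twist of the polynomial ring \cite{ATV90}, and $\PP_A$ is isomorphic to the commutative plane in the following sense.

\begin{definition}\label{d_iso}
An \emph{isomorphism} $h\colon\PP_A\to\PP_{A'}$ is a sequence of linear isomorphisms $h_i\colon A_1\to A'_1$, for $i\in\Z$, each taken up to a scalar, such that $(h_i\otimes h_{i+1})(R)=R'$ for all $i$.
\end{definition}

Such a sequence defines an equivalence $\qgr A\to\qgr A'$ which takes $\OO(i)$ to $\OO(i)$ and acts on $\Hom(\OO(-i-1),\OO(-i))$ by $h_i$.

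Fix three-dimensional vector spaces $V_i$, with $i\in\Z/3\Z$. A tensor $w\in V_0\otimes V_1\otimes V_2$ is \emph{geometric} if its contraction with any non-zero element of any $V_i^*$ has rank at least two. Geometric tensors form an open subset $U\subseteq\PP^{26}$, on which the $24$-dimensional group
$$G=\PGL(V_0)\times\PGL(V_1)\times\PGL(V_2)$$
acts. Let $R_i(w)\subseteq V_i\otimes V_{i+1}$ be the space of contractions of $w$ with $V_{i+2}^*$.

\begin{theorem}\label{t_BP}
For every $w\in U$ there are a regular algebra $A$ and isomorphisms $\Hom(\OO(-i-1),\OO(-i))\cong V_i$, for $i\in\Z$, under which $R$ corresponds to $R_i(w)$ for all $i$. Every regular algebra arises in this way. The isomorphisms between the planes attached to $w$ and $w'$ are the elements $g\in G$ with $gw=w'$.
\end{theorem}
\begin{proof}
See \cite{BP93}, and the accounts in \cite{VdB11,AOU14}.
\end{proof}

Since $w$ identifies $V_{i+2}$ with $R_i(w)^*$, any pair $(h_i,h_{i+1})$ of linear isomorphisms which carries $R$ to $R'$ extends to a unique isomorphism $\PP_A\to\PP_{A'}$.

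\subsection{Lines and sheaves of rank one}
A \emph{line} is a sheaf of the form
$$L^k_\ell=\coker\big(\ell\colon\OO(-k-1)\to\OO(-k)\big),\qquad \ell\in\PP(A_1),\ k\in\Z.$$
It has rank zero, degree one and $\chi(L_\ell^k)=1-k$. The space $H^0(L^k_\ell(k+j))=A_j/\ell A_{j-1}$ has dimension $\max\{j+1,0\}$. From the resolution we see that $L_\ell^k$ determines $\ell$, that its endomorphisms are scalars, and that $\Ext^2(L^k_\ell,L^k_\ell)=0$. By (e), a line has no non-zero zero-dimensional subsheaf. Hence every non-zero map between lines is injective.

\begin{lemma}\label{l_basic}
\begin{enumerate}
\item If $F$ is torsion-free of rank $r$ and degree zero, then any injection $\OO^r\to F$ is an isomorphism.
\item If $0\ne P\subseteq\OO^k$ has torsion-free quotient and $H^0(P)=0$, then $\deg P\le-1$.
\item If $I$ is torsion-free of rank one and degree zero, then $\chi(I)\le1$. If $\chi(I)=1$ or $H^0(I)\neq0$, then $I\cong\OO$.
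\item A torsion sheaf of degree one with no non-zero zero-dimensional subsheaf is a line. In particular, a non-zero subsheaf of a line is a line.
\item Let $I$ be as in \textup{(3)}, with $\chi(I)=1-n$. Then the cokernel of any non-zero map $\OO(-1)\to I$ is a line $L^n_\ell$. Conversely, every non-split extension of $L^n_\ell$ by $\OO(-1)$ is torsion-free.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the cokernel is zero-dimensional. By (e) it is a direct summand of $F$, and so it vanishes.

In (2) we have $\deg P\le0$, because $P$ is filtered by subsheaves of $\OO$. The quotient $Q=\OO^k/P$ has rank $r<k$, and some $r$ of the summands of $\OO^k$ inject into it. If $\deg P=0$, then $Q\cong\OO^r$ by (1), and so $H^0(P)\neq0$.

In (3) we have $H^2(I)=\Hom(I,\OO(-3))^*=0$. Thus $\chi(I)\ge1$ implies $H^0(I)\ne0$, and (1) applies.

Let $T$ be as in (4). After a shift we may assume that $\chi(T)=1$. As $H^2(T)=0$, there is a non-zero map $\OO\to T$. Its image has degree one. Hence its kernel $J$ has degree $-1$, its cokernel $T_0$ is zero-dimensional, and $\chi(J(1))=1+\chi(T_0)$. By (3), $T_0=0$ and $J\cong\OO(-1)$.

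In (5), the cokernel has no non-zero zero-dimensional subsheaf by (1), and so it is a line by (4). Conversely, suppose that an extension has a non-zero torsion subsheaf $L'$. Then $L'$ injects into $L^n_\ell$, and the class of the extension comes from $\Ext^1(L_\ell^n/L',\OO(-1))$. This group vanishes by (e).
\end{proof}

\subsection{Hilbert schemes}

\begin{theorem}[Nevins--Stafford]\label{t_NS}
Let $A$ be a regular algebra and let $n\ge1$.

Then the torsion-free sheaves $I$ of rank one and degree zero with $\chi(I)=1-n$ have a fine moduli space $\Hilb^n(A)$. It is smooth and projective of dimension $2n$, with tangent space $\Ext^1(I,I)$ at $I$, and we have $\Hom(I,I)=\C$ and $\Ext^2(I,I)=0$. Taking the middle cohomology identifies the moduli space of stable complexes
\begin{equation}\label{e_monad}
\OO(-1)^n\to\OO^{2n+1}\to\OO(1)^n
\end{equation}
with $\Hilb^n(A)$.
\end{theorem}
\begin{proof}
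See \cite[\S\S 5--8]{NS07}.
\end{proof}

Stability of \eqref{e_monad} is a condition on the dimension vectors of its subcomplexes, and it does not depend on $A$. When the algebra is understood we write $X_n=\Hilb^n(A)$, and we let $X_0=\{\OO\}$. An isomorphism of planes $h$ induces an isomorphism $h_*$ of Hilbert schemes, which we call \emph{natural}.

Let $I\in X_n$, with $n\ge1$. For $i=0,1,2$, Lemma \ref{l_basic} and Serre duality give $H^0(I(-i))=H^2(I(-i))=0$. Therefore the spaces
$$M_i=H^1(I(-i))$$
form vector bundles $M_2,M_1,M_0$ on $X_n$, of ranks $n,n,n-1$. We define
$$H=c_1(M_1)-c_1(M_2),\qquad D=n\,c_1(M_0)-(n-1)\,c_1(M_1).$$
These divisor classes do not depend on the choice of a universal sheaf.

\begin{lemma}\label{l_family}
There is a smooth projective $G$-equivariant morphism $\mathcal X\to U$ whose fibre $\mathcal X_w$ is the Hilbert scheme of $n$ points on the plane attached to $w$. The group $G$ acts by natural isomorphisms, and $H$ and $D$ are restrictions of divisor classes on $\mathcal X$.
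\end{lemma}
\begin{proof}
A pair of maps as in \eqref{e_monad} is a representation of a quiver with three vertices and $3+3$ arrows, of indivisible dimension vector $(n,2n+1,n)$. Subrepresentations have finitely many possible dimension vectors. Hence stability is King's stability \cite{Kin94} for a general weight independent of $w$. The moduli space $\mathcal Q$ of stable representations is fine, smooth and projective, of dimension $6n^2+2n$.

Let $\mathcal X\subseteq\mathcal Q\times U$ be the locus where the two maps compose to zero. It is the zero scheme of a section of a vector bundle of rank $6n^2$. By Theorem \ref{t_NS}, its fibres over $U$ are the Hilbert schemes, which are smooth of the expected dimension. Thus $\mathcal X\to U$ is smooth, and it is equivariant by construction. Finally, \eqref{e_monad} expresses the class of each $M_i$ in terms of the tautological bundles of $\mathcal Q$, with coefficients independent of $w$.
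\end{proof}

In particular, $X_n$ is diffeomorphic to $(\PP^2)^{[n]}$. So it is connected and simply connected.

\subsection{The cubic form}
From now on $n\ge2$.

\begin{proposition}\label{p_cubic}
The classes $H$ and $D$ form a basis of $H^2(X_n,\Q)$, and we have $K_{X_n}\equiv-3H$ and $H^{2n}>0$. Every isomorphism $\phi\colon\Hilb^n(A)\to\Hilb^n(A')$ satisfies $\phi^*H'\equiv H$ and $\phi^*D'\equiv D$.
\end{proposition}
\begin{proof}
Let $\delta=(n-1)H-D$. On $(\PP^2)^{[n]}$, the class $H$ is that of the subschemes meeting a line, and it is the pull-back of an ample class under the Hilbert--Chow morphism $\pi$. The class $2\delta$ is that of the exceptional divisor of $\pi$ (e.g. see \cite[\S5]{EGL01}). The first sentence of the statement is then well known, and $\delta\cdot H^{2n-1}=0$.

We claim that $\delta^3\cdot H^{2n-3}\neq0$. The cycle class $\pi_*(\delta^3)$ has dimension $2n-3$. It can therefore be computed over the locus of cycles with at least $n-1$ distinct points, whose complement has dimension at most $2n-4$. Over this locus, $(\PP^2)^{[n]}$ is the quotient of the blow-up of $(\PP^2)^n$ along the disjoint diagonals $\Delta_{ij}$, and $\delta$ pulls back to the sum of the exceptional divisors $E_{ij}$. The push-forward of $E_{ij}^3$ is $-c_1(T_{\PP^2})\cap[\Delta_{ij}]$. Hence $\pi_*(\delta^3)$ is a negative multiple of a non-zero effective cycle, which proves the claim.

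By Lemma \ref{l_family}, all these statements hold for every $A$, and the number $\delta^3\cdot H^{2n-3}$ is independent of $A$. Now $\phi$ preserves the canonical class, so $\phi^*H'\equiv H$. Since $\delta$ spans the kernel of $H^{2n-1}$, we get $\phi^*\delta'\equiv t\delta$ for some $t\in\Q$. The claim gives $t^3=1$.
\end{proof}

\section{Collinear sheaves}

Let $Z_n\subseteq X_n$ be the locus of sheaves with $H^0(I(1))\neq0$. By Lemma \ref{l_basic}(5), these are the non-split extensions
$$0\to\OO(-1)\to I\to L^n_\ell\to0.$$
We have $\Ext^1(L^n_\ell,\OO(-1))=A_n/A_{n-1}\ell$, and the class of $f\in A_n$ corresponds to
$$I_{\ell,f}=\coker\big((f,\ell)\colon\OO(-n-1)\to\OO(-1)\oplus\OO(-n)\big).$$
These extension groups form a vector bundle $\mathcal E$ of rank $n+1$ on $\PP(A_1)$, with resolution
\begin{equation}\label{e_steiner}
0\to A_{n-1}\otimes\OO_{\PP(A_1)}(-1)\to A_n\otimes\OO_{\PP(A_1)}\to\mathcal E\to0.
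\end{equation}
Since $n\ge2$, we have $h^0(I(1))=1$ on $Z_n$. Thus $\PP(\mathcal E)\to Z_n$ is bijective, and it is the normalisation of $Z_n$. We denote by $Z_{n,\ell}$ the image of the fibre over $\ell$, and by $N_n$ the group of automorphisms of $X_n$ which fix every point of $Z_n$.

This section is devoted to the following result.

\begin{theorem}\label{t_collinear}
Let $\phi\colon\Hilb^n(A)\to\Hilb^n(A')$ be an isomorphism.

Then there is a unique isomorphism $h\colon\PP_A\to\PP_{A'}$ such that $\phi$ and $h_*$ agree on $Z_n$. Moreover, $\Aut(X_n)$ permutes the subvarieties $Z_{n,\ell}$, and the kernel of the resulting action on $\PP(A_1)$ is $N_n$.
\end{theorem}

We will first see that the subvarieties $Z_{n,\ell}$ are the non-trivial fibres of the morphism defined by $D$ (cf. Proposition \ref{p_contraction}). Hence $\phi$ preserves $\mathcal E$, and with it the map $A_{n-1}\otimes A_1\to A_n$. We then recognise the subspaces $aA_1\subseteq A_{n-1}$ from this map (cf. Proposition \ref{p_small}), and this gives back the relations of $A$.

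\subsection{Kronecker modules}
A $B$-module is a triple of vector spaces $F=(F_2,F_1,F_0)$ with maps $F_i\otimes A_1\to F_{i-1}$ satisfying the relations $R$. Let $C(F)$ be the object of $D^b(\qgr A)$ which corresponds to $F[-1]$ under (c). If $I\in X_n$ and $M=(M_2,M_1,M_0)$, then $C(M)=I$.

The three simple modules give $\OO(-1)[1]$, the kernel of $A_1\otimes\OO\to\OO(1)$, and $\OO[-1]$. Using the filtration $(0,0,F_0)\subseteq(0,F_1,F_0)\subseteq F$, we see that $C(F)$ has cohomology only in degrees $-1,0,1$. Moreover, $\mathcal H^{-1}C(F)$ is a subsheaf of $F_2\otimes\OO(-1)$, and $\mathcal H^1C(F)$ is a quotient of $F_0\otimes\OO$. If $f_i=\dim F_i$, then \eqref{e_chi} gives
\begin{equation}\label{e_dim}
\deg C(F)=f_2-f_1,\quad(\rk+\deg)\,C(F)=f_1-f_0,\quad\chi(C(F))=-f_0.
\end{equation}

\begin{lemma}\label{l_stable}
Let $I\in X_n$ and let $F\subseteq M$ be a submodule.

Then $f_2\le f_1$. In addition, $f_1\le f_0$ unless $F_1=M_1$ and $F_0=M_0$.
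\end{lemma}
\begin{proof}
The triangle $C(F)\to I\to C(M/F)$ shows that $\mathcal H^{-1}C(F)$ and $\mathcal H^1C(M/F)$ vanish. It also gives an exact sequence
$$0\to P\to\mathcal H^0C(F)\to I\to Q\to T\to0,$$
where $P=\mathcal H^{-1}C(M/F)$, $Q=\mathcal H^0C(M/F)$ and $T=\mathcal H^1C(F)$. Let $J$ be the image of $\mathcal H^0C(F)$ in $I$. Then the class of $C(F)$ is $[P]+[J]-[T]$.

The sheaf $P$ is filtered by subsheaves of $\OO(-1)$. Thus $\deg P\le-\rk P$, and in case of equality $\chi(P)\le0$. We also have $\deg J\le0$ and $\deg T\ge0$. By \eqref{e_dim}, this gives $f_2\le f_1$.

Suppose now that $f_1>f_0$. The function $\rk+\deg$ is at most $0$ on $P$, at most $1$ on $J$ and at least $0$ on $T$. By \eqref{e_dim}, equality holds in all three cases. Hence $\chi(P)\le0$, and $I/J$ and $T$ are zero-dimensional, so that $Q$ is zero-dimensional too. It follows that
$$-\dim(M_0/F_0)=\chi(Q)-\chi(P)\ge0.$$
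Thus $f_0=n-1$ and $f_1=n$.
\end{proof}

\begin{proposition}\label{p_contraction}
The classes $H$ and $D$ are nef, and $X_n$ is weak Fano. An irreducible curve $C\subseteq X_n$ satisfies $D\cdot C=0$ if and only if $C\subseteq Z_{n,\ell}$ for some $\ell$.
\end{proposition}
\begin{proof}
By Lemma \ref{l_stable}, the Kronecker module $M_2\otimes A_1\to M_1$ is semistable and the Kronecker module $M_1\otimes A_1\to M_0$ is stable. We obtain two morphisms from $X_n$ to projective moduli spaces of Kronecker modules \cite{Kin94}. Positive multiples of $H$ and of $D$, respectively, are pull-backs of ample classes under these morphisms. Together with Proposition \ref{p_cubic}, this proves the first sentence. It also shows that $D\cdot C=0$ if and only if the isomorphism class of $M'=(0,M_1,M_0)$ is constant along $C$.

Since $\OO(-1)$ and $\OO(-2)$ have no cohomology, the module $M'$ of $I_{\ell,f}$ depends only on $L^n_\ell$. Conversely, for any $I\in X_n$, the object $K=C(M')$ is a sheaf which sits in an exact sequence
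$$0\to M_2\otimes\OO(-1)\to K\to I\to0.$$
The cokernel of the evaluation map $H^0(K(1))\otimes\OO(-1)\to K$ depends only on $M'$. It is $I$ if $I\notin Z_n$, and it is $L^n_\ell$ if $I\in Z_{n,\ell}$.
\end{proof}

\subsection{Subspaces with small product}

\begin{proposition}\label{p_small}
Let $W\subseteq A_d$ be a subspace of dimension $k\in\{1,2,3\}$ such that $\dim WA_1\le2k$.

Then $k=3$ and $W=aA_1$ for some $a\in A_{d-1}$.
\end{proposition}
\begin{proof}
Let $K$ and $J$ be the kernel and the image of $W\otimes\OO\to\OO(d)$. Then $\rk K=k-1$, $H^0(K)=0$ and $h^0(K(1))\ge k$. Choose $k$ independent sections of $K(1)$. Let $P$ and $K'$ be the kernel and the image of the resulting map $\OO(-1)^k\to K$, and let $r=\rk K'$, so that $1\le r\le k-1$.

Lemma \ref{l_basic}(2), applied to $P(1)$, gives $\deg P\le-(k-r)-1$. Hence $\deg K'\ge1-r$. On the other hand, the saturation of $K'$ in $W\otimes\OO$ lies in $K$. So it has no sections, and it has degree at most $-1$ by the same lemma. Therefore $r=2$ and $k=3$, the saturation is $K$, and $\deg K=-1$.

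Thus $J$ has degree one and $h^0(J)\ge3$. Write $\chi(J(-1))=1-n'$. If $n'\ge1$, then Lemma \ref{l_basic}(5) gives $h^0(J)=1+h^0(L^{n'}_\ell(1))\le2$ for some $\ell$, which is impossible. Hence $J\cong\OO(1)$ by Lemma \ref{l_basic}(3). The inclusion $J\to\OO(d)$ is given by some $a\in A_{d-1}$, and $W=H^0(J)=aA_1$.
\end{proof}

\begin{corollary}\label{c_schur}
A linear map $\gamma\colon A_1\to A_1$ with $(\gamma\otimes1)(R)\subseteq R$ is a scalar.
\end{corollary}
\begin{proof}
Otherwise, after subtracting an eigenvalue, we may assume that $\ker\gamma$ and $\im\gamma$ have dimension one or two. The map $\gamma\otimes1$ induces a surjection $A_2/(\ker\gamma)A_1\to(\im\gamma)A_1$. But Proposition \ref{p_small} gives $\dim(\ker\gamma)A_1+\dim(\im\gamma)A_1>6=\dim A_2$.
\end{proof}

\begin{corollary}\label{c_tensor}
Let $d\ge2$. Let $g\colon A_d\to A'_d$, $g'\colon A_{d-1}\to A'_{d-1}$ and $h_d\colon A_1\to A'_1$ be linear isomorphisms such that $g(a\ell)=g'(a)h_d(\ell)$ for all $a$ and $\ell$.

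Then there are linear isomorphisms $h_1,\dots,h_{d-1}\colon A_1\to A'_1$ such that $(h_i\otimes h_{i+1})(R)=R'$ for $1\le i<d$ and
$$g(x_1\cdots x_d)=h_1(x_1)\cdots h_d(x_d)\qquad\text{for all }x_1,\dots,x_d\in A_1.$$
\end{corollary}
\begin{proof}
If $d=2$, take $h_1=g'$. Let $d\ge3$ and let $0\ne a\in A_{d-2}$. The three-dimensional space $W=g'(aA_1)$ satisfies $WA'_1=g(aA_2)$, which has dimension six. By Proposition \ref{p_small}, there are $a'\in A'_{d-2}$ and an isomorphism $\gamma_a\colon A_1\to A'_1$ such that $g'(ax)=a'\gamma_a(x)$. Then
$$g(axy)=a'\gamma_a(x)h_d(y)\qquad\text{for all }x,y\in A_1.$$
As $A'$ is a domain, we get $(\gamma_a\otimes h_d)(R)=R'$.

By Corollary \ref{c_schur}, the maps $\gamma_a$ are all proportional. After rescaling the elements $a'$, we may assume that they are equal to a single map $h_{d-1}$. Using again that $A'$ is a domain, we see that $a\mapsto a'$ is a linear isomorphism $g''\colon A_{d-2}\to A'_{d-2}$. We conclude by induction, applied to $(g',g'',h_{d-1})$.
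\end{proof}

\begin{proof}[Proof of Theorem \ref{t_collinear}]
By Propositions \ref{p_cubic} and \ref{p_contraction}, $\phi$ maps each $Z_{n,\ell}$ onto some $Z'_{n,\ell'}$. Passing to normalisations, we get an isomorphism $\PP(\mathcal E)\to\PP(\mathcal E')$ which takes fibres to fibres. So it lies over the map given by a linear isomorphism $h_n\colon A_1\to A'_1$. Since $\mathcal E$ and $\mathcal E'$ have the same degree, it is induced by an isomorphism $\mathcal E\to h_n^*\mathcal E'$. As $H^0(\mathcal E)=A_n$, this lifts to an isomorphism of the resolutions \eqref{e_steiner}.

We thus have maps $g$, $g'$ and $h_n$ as in Corollary \ref{c_tensor}, with $d=n$, such that
$$\phi(I_{\ell,f})=I_{h_n(\ell),\,g(f)}.$$
The sequence $h_1,\dots,h_n$ given by the corollary extends to an isomorphism $h\colon\PP_A\to\PP_{A'}$, and $h_*$ acts on $Z_n$ by the same formula.

Finally, let $h$ be an automorphism of $\PP_A$ such that $h_*$ preserves each $Z_{n,\ell}$. Then $h_n$ is a scalar. So is $h_{n-1}$, by Corollary \ref{c_schur}, and hence $h$ is the identity. This gives both the uniqueness and the last statement.
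\end{proof}

\section{Vector fields}

By Proposition \ref{p_cubic}, the group $\Aut(X_n)$ preserves an ample class. It is therefore an algebraic group, and $N_n$ is a closed subgroup. In this section we prove:

\begin{theorem}\label{t_finite}
For every regular algebra $A$ and every $n\ge2$, the group $N_n$ is finite.
\end{theorem}

If $A$ is linear, then the identity component of $\Aut(X_n)$ consists of natural automorphisms \cite[Corollaire 1]{Boi12}, and the result follows from Theorem \ref{t_collinear}. \emph{For the rest of this section we assume that $A$ is not linear.}

We will cover a dense subset of $X_n$ by rational curves, parametrised by an open subset of $\PP(A_1)\times X_{n-1}$ whose complement has codimension at least two (cf. Lemma \ref{l_good}). A vector field on $X_n$ moves these curves among themselves (cf. Lemma \ref{l_lift}). Thus it induces a vector field on $X_{n-1}$, and we can argue by induction.

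\subsection{Dimension estimates}

\begin{lemma}\label{l_generic}
For every $j\ge1$ there are non-zero $m\in A_1$ and $f\in A_j$ such that $fA_1\cap mA_j=0$.
\end{lemma}
\begin{proof}
For $j=1$ this says that $A$ is not linear. Suppose that $(m,f)$ works for $j$. The tensors of rank at most one have codimension two in $A_1\otimes(A_1/\C m)$. So there is a non-zero relation of the form $y\otimes m-m'\otimes z\in R$. As $A$ is a domain, $y$ and $m'$ are linearly independent. Left multiplication by $y$ then defines a non-zero, hence injective, map $L^1_m\to L^0_{m'}$. In particular, it embeds $A_{j+1}/mA_j$ into $A_{j+2}/m'A_{j+1}$. Thus $(m',yf)$ works for $j+1$.
\end{proof}

Fix $a\in\Z$ and $j\ge1$. Let $\Sigma_j$ be the set of pairs $(m,L')$, where $m\in\PP(A_1)$ and $L'\subseteq L^a_m$ is a non-zero subsheaf with $\chi(L^a_m/L')=j$. By Lemma \ref{l_basic}(4), we have $L'\cong L^{a+j}_{m'}$ for some $m'$. So $L'$ is generated by a section $f\in A_j/mA_{j-1}$, unique up to a scalar, with $fm'\in mA_j$. This identifies $\Sigma_j$ with a closed subset of a $\PP^j$-bundle over $\PP(A_1)$. By Lemma \ref{l_generic} it is a proper subset, and so
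\begin{equation}\label{e_sigma}
\dim\Sigma_j\le j+1.
\end{equation}

\begin{lemma}\label{l_quot}
Let $F$ be a torsion sheaf of degree at most one and let $k\ge0$. Consider the scheme of pairs $(I,[\varphi])$, where $I\in X_k$ and $[\varphi]\in\PP(\Hom(I,F))$ is surjective.

Then its Zariski tangent spaces have dimension at most $2k+\chi(F)-1$.
\end{lemma}
\begin{proof}
The kernel $J$ of $\varphi$ has degree at least $-1$. Thus $\Ext^2(I,J)=\Hom(J,\Se I)^*=0$, and $\varphi_*\colon\Ext^1(I,I)\to\Ext^1(I,F)$ is surjective. The tangent space is an extension of $\ker\varphi_*$ by $\Hom(I,F)/\C\varphi$. Since $\Ext^2(I,F)=\Hom(F,\Se I)^*=0$, its dimension is $2k+\chi(I,F)-1$. Finally, $\chi(I,F)=\chi(F)$, because $F$ has rank zero.
\end{proof}

Let $\mathcal S^a_k$ be the scheme of triples $(I,m,[\varphi])$, where $I\in X_k$, $m\in\PP(A_1)$ and $[\varphi]\in\PP(\Hom(I,L^a_m))$.

\begin{corollary}\label{c_hom}
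At the points where $\varphi$ is surjective, the tangent spaces of $\mathcal S_k^a$ have dimension at most $2k+2-a$. The locus where $\varphi$ is not surjective has dimension at most $2k+1-a$.
\end{corollary}
\begin{proof}
For the first statement, apply Lemma \ref{l_quot} to the fibres over $\PP(A_1)$. If $\varphi$ is not surjective, then its image is a point of some $\Sigma_j$. Here $j\le k-a$, by Lemma \ref{l_basic}(3) applied to $(\ker\varphi)(1)$. By \eqref{e_sigma} and Lemma \ref{l_quot}, these triples form a family of dimension at most
$$(j+1)+2k+(1-a-j)-1=2k+1-a.\qedhere$$
\end{proof}

\subsection{Hecke curves}
Let $\mathcal S\subseteq\mathcal S^1_n$ be the open subset where $\varphi$ is surjective. It parametrises the exact sequences
\begin{equation}\label{e_hecke}
0\to J\to I\to L^1_m\to0
\end{equation}
with $I\in X_n$. Here $J(1)\in X_{n-1}$, so we have two morphisms
$$e\colon\mathcal S\to X_n\qquad\text{and}\qquad q\colon\mathcal S\to\PP(A_1)\times X_{n-1}.$$
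We write the points of $\PP(A_1)\times X_{n-1}$ as $(m,J)$, with $J$ of degree $-1$. For every such pair we have $\Hom(L^1_m,J)=0$ and $\chi(L^1_m,J)=-2$.

\begin{lemma}\label{l_S}
The scheme $\mathcal S$ is smooth of pure dimension $2n+1$, and $e$ is dominant.
\end{lemma}
\begin{proof}
We have $\Ext^2(I,L^1_m)=0$ and $\chi(I,L^1_m)=0$. Hence, locally on $X_n\times\PP(A_1)$, the space $\Hom(I,L^1_m)$ is the kernel of a square matrix of some size $s$. So $\mathcal S^1_n$ is locally defined by $s$ equations in a $\PP^{s-1}$-bundle, and its components have dimension at least $2n+1$. By Corollary \ref{c_hom}, $\mathcal S$ is smooth of dimension $2n+1$ and dense in $\mathcal S^1_n$.

It remains to see that $\mathcal S^1_n\to X_n$ is surjective. The sheaf $\Se L^{-2}_m$ is a line of the form $L^1_{m'}$, and
$$\Hom(I,\Se L^{-2}_m)^*=\Ext^2(L^{-2}_m,I)=\coker(m\colon M_2\to M_1).$$
The last map is a square matrix which depends linearly on $m$. Thus it is singular for some $m\neq0$.
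\end{proof}

\begin{lemma}\label{l_good}
There is an open subset $\mathcal K\subseteq\PP(A_1)\times X_{n-1}$ such that:
\begin{enumerate}
\item if $(m,J)\in\mathcal K$, then $\Ext^2(L^1_m,J)=0$ and every non-split extension \eqref{e_hecke} is torsion-free;
\item the complements of $\mathcal K$ and of $q^{-1}(\mathcal K)\subseteq\mathcal S$ have codimension at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\Ext^2(L^1_m,J)$ is dual to $\Hom(J(1),L^3_{m'})$, where $m\mapsto m'$ is the automorphism of $\PP(A_1)$ induced by $\Se$. By Corollary \ref{c_hom}, we have $\dim\mathcal S^3_{n-1}\le2n-3$. Thus the locus where $\dim\Ext^2(L^1_m,J)=s\ge1$ has dimension at most $2n-2-s$. The fibres of $q$ over it have dimension at most $s+1$. So its preimage has dimension at most $2n-1$.

Now suppose that a non-split extension \eqref{e_hecke} is not torsion-free. Its maximal torsion subsheaf $L'$ maps isomorphically to a proper subsheaf of $L^1_m$, so $(m,L')\in\Sigma_j$ for some $j\ge1$. The torsion-free sheaf $J'=I/L'$ sits in an exact sequence
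$$0\to J\to J'\to L^1_m/L'\to0,$$
and $J'(1)\in X_{n-1-j}$. By \eqref{e_sigma} and Lemma \ref{l_quot}, the pairs $(m,J)$ obtained in this way form a family of dimension at most
$$(j+1)+2(n-1-j)+j-1=2n-2.$$

Let $\mathcal K$ be the complement of the closures of these loci. Since the fibres of $q$ have dimension at most one wherever $\Ext^2(L^1_m,J)=0$, both properties hold.
\end{proof}

Let $\mathcal P\to\mathcal K$ be the $\PP^1$-bundle with fibres $\PP(\Ext^1(L^1_m,J))$. The universal extension defines a bijective morphism $\mathcal P\to q^{-1}(\mathcal K)$. As $\mathcal S$ is smooth, it is an isomorphism. We call the images in $X_n$ of the fibres of $\mathcal P$ \emph{Hecke curves}.

\begin{lemma}\label{l_lift}
Distinct points of $\mathcal K$ give distinct Hecke curves. For every vector field $v$ on $X_n$, there are vector fields $\tilde v$ on $\mathcal S$, $v_1$ on $\PP(A_1)$ and $v_2$ on $X_{n-1}$ such that
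$$de(\tilde v)=e^*v\qquad\text{and}\qquad dq(\tilde v)=q^*(v_1,v_2).$$
\end{lemma}
\begin{proof}
Let $(m,J)\in\mathcal K$ and let $L=L^1_m$. The corresponding map $u\colon\PP^1\to X_n$ is given by the universal extension
$$0\to J\boxtimes\OO_{\PP^1}(1)\to\mathcal F\to L\boxtimes\OO_{\PP^1}\to0.$$
By \eqref{e_chi}, we have $\deg u^*H=-\deg J=1$. Hence $u$ is birational onto its image. The image determines $\mathcal F$ up to an automorphism of $\PP^1$ and a twist by a line bundle on $\PP^1$. For $d\gg0$, consider the vector bundle on $\PP^1$ with fibres $H^0(\mathcal F_t(d))$. Its maximal destabilising subbundle is $H^0(J(d))\otimes\OO_{\PP^1}(1)$. Thus the image of $u$ determines $J$ and $L$.

The relative complex $\RHom(\mathcal F,\mathcal F)$ on $\PP^1$ has cohomology sheaves $\OO_{\PP^1}$ and $u^*T_{X_n}$, in degrees $0$ and $1$. It is an iterated extension of the complexes
\begin{gather*}
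\RHom(L,J)\otimes\OO_{\PP^1}(1),\qquad\RHom(J,J)\otimes\OO_{\PP^1},\\
\RHom(L,L)\otimes\OO_{\PP^1},\qquad\RHom(J,L)\otimes\OO_{\PP^1}(-1).
\end{gather*}
None of them has hypercohomology in degree two. Therefore $H^1(\PP^1,u^*T_{X_n})=0$. Since $\deg u^*T_{X_n}=3$, the scheme $\Mor(\PP^1,X_n)$ is smooth of dimension $2n+3$ at $u$.

Let $\tilde{\mathcal K}\to\mathcal K$ be the $\PGL_2$-bundle of parametrisations of the fibres of $\mathcal P$. It has dimension $2n+3$, and it maps injectively to the smooth locus of $\Mor(\PP^1,X_n)$. By Zariski's main theorem, this map is an open immersion.

Now $v$ induces a $\PGL_2$-invariant vector field on the smooth locus of $\Mor(\PP^1,X_n)$, which we restrict to $\tilde{\mathcal K}$. It descends to compatible vector fields on $\mathcal K$ and on $\mathcal P=(\tilde{\mathcal K}\times\PP^1)/\PGL_2$, and the second one lifts $v$. By Lemma \ref{l_good}(2), they extend to $\PP(A_1)\times X_{n-1}$ and to $\mathcal S$. Finally, a vector field on a product of projective varieties is a sum of vector fields on the factors.
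\end{proof}

\begin{proof}[Proof of Theorem \ref{t_finite}]
If $n=2$, then $Z_2$ has dimension four. So $Z_2=X_2$ and $N_2$ is trivial. Let $n\ge3$, and assume that $N_{n-1}$ is finite. We need to show that a vector field $v$ on $X_n$ which vanishes on $Z_n$ is zero. Let $\tilde v$, $v_1$ and $v_2$ be as in Lemma \ref{l_lift}.

We begin by describing $e^{-1}(Z_n)$. Let $\varphi\colon I_{\ell,f}\to L^1_m$ be surjective, with kernel $J$. There is no surjection $L^n_\ell\to L^1_m$, so $\varphi$ is non-zero on $\OO(-1)$. Hence it maps $\OO(-1)$ onto $L^1_m$, with kernel $m\colon\OO(-2)\to\OO(-1)$. It follows that $J$ is an extension of $L^n_\ell$ by $\OO(-2)$, and that $I_{\ell,f}$ is its push-out along $m$. In other words,
$$J(1)=I_{\ell,f'}\in Z_{n-1,\ell}\qquad\text{and}\qquad f\equiv mf'\pmod{A_{n-1}\ell}$$
for some $f'\in A_{n-1}$. Conversely, every triple $(\ell,f',m)$ with $mf'\notin A_{n-1}\ell$ defines a point of $e^{-1}(Z_n)$. As $v$ vanishes on $Z_n$, the local flow of $\tilde v$ through such a point stays in a fibre of $e$.

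Since $A_1A_{n-1}=A_n$, such a triple exists for every $\ell$. Thus the flow of $v_2$ keeps some point of $Z_{n-1,\ell}$ inside $Z_{n-1,\ell}$. By Theorem \ref{t_collinear}, this flow acts trivially on $\PP(A_1)$, and it lies in $N_{n-1}$. Hence $v_2=0$.

By Lemma \ref{l_generic}, applied to the opposite algebra, we may choose $\ell$ and $f'$ such that the map
$$A_1\to A_n/A_{n-1}\ell,\qquad m\mapsto mf'$$
is injective. For every $m$, the flow of $\tilde v$ through $(\ell,f',m)$ fixes both $I_{\ell,f'}$ and $I_{\ell,mf'}$. So it fixes $m$, and $v_1=0$.

It follows that $v$ is tangent to every Hecke curve. Since $\dim\mathcal P>\dim X_n$, infinitely many Hecke curves pass through each point of $e(\mathcal P)$. Thus $v$ vanishes on $e(\mathcal P)$, which is dense by Lemmas \ref{l_S} and \ref{l_good}.
\end{proof}

\section{Proof of the main results}

\subsection{General planes}
We fix $n\ge2$ and we return to the family $\mathcal X\to U$ of Lemma \ref{l_family}. We write $\mathcal Z_w\subseteq\mathcal X_w$ for the locus of collinear sheaves, and $N_w$ for the group which fixes it pointwise. By Proposition \ref{p_contraction} and the Kawamata--Viehweg vanishing theorem, the line bundles $\OO_{\mathcal X_w}$ and $H$ have no higher cohomology on $\mathcal X_w$.

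\begin{lemma}\label{l_Z}
The union $\mathcal Z$ of the loci $\mathcal Z_w$ is closed in $\mathcal X$. The map $p\colon\mathcal Z\to\PP(V_n)$ which sends $I_{\ell,f}$ to $\ell$ is a $G$-equivariant morphism.
\end{lemma}
\begin{proof}
The spaces $\Hom(\OO(i),\OO(j))$ are quotients of tensor products of the $V_k$, and their dimension does not depend on $w$. So they form vector bundles on $U$. For $k\ge1$, applying $\Hom(\OO(-k),-)$ to \eqref{e_monad} gives a complex of vector bundles on $\mathcal X$ which computes $H^*(I(k))$. By semicontinuity, $\mathcal Z$ is closed.

On $\mathcal Z$, with its reduced structure, these cohomology groups have constant dimension. Hence the spaces
$$H^0(L^n_\ell(k))=H^0(I(k))\,/\,H^0(I(1))\cdot A_{k-1}$$
form vector bundles. The line $\C\ell$ is the kernel of the multiplication map $V_n\to\Hom\big(H^0(L^n_\ell(n)),H^0(L^n_\ell(n+1))\big)$, and so $p$ is a morphism. Equivariance is clear.
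\end{proof}

\begin{proposition}\label{p_general}
There is a dense open subset $U_0\subseteq U$ such that $N_w$ is trivial for all $w\in U_0$.
\end{proposition}
\begin{proof}
On the commutative plane, we have $H^0((\PP^2)^{[n]},H)=\Sym^nH^0(\PP^2,\OO(1))$ \cite[\S5]{EGL01}. The linear system $|H|$ sends a subscheme to the product of the $n$ linear forms on the dual plane defined by its points. This map is an immersion at every reduced subscheme. Moreover, the image of the collinear locus contains all the $n$-th powers, and so it spans the target.

The spaces $H^0(\mathcal X_w,H)$ form a vector bundle on $U$, of rank $s=\binom{n+2}{2}$. Let $\mathcal Z^{s+1}$ be the $(s+1)$-st fibre power of $\mathcal Z$ over $U$. It is proper over $U$, with irreducible fibres of constant dimension, and so it is irreducible. Consider the points $(z_0,\dots,z_s)\in\mathcal Z^{s+1}$ such that $|H|$ defines an immersion of $\mathcal X_w$ at $z_0$, and no non-zero section of $H$ on $\mathcal X_w$ vanishes at $z_1,\dots,z_s$. They form an open subset, which is not empty by the previous paragraph. Its image contains a dense open subset $U_0$ of $U$.

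Let $w\in U_0$ and let $\phi\in N_w$. The restriction of sections of $H$ to the irreducible projective variety $\mathcal Z_w$ is injective. Thus $\phi$ acts trivially on $|H|$, and the map $b$ defined by $|H|$ satisfies $b\circ\phi=b$. Since $\phi$ fixes $z_0$ and $b$ is an immersion at $z_0$, the map $\phi$ is the identity near $z_0$. Hence it is the identity.
\end{proof}

\subsection{Deformations of isomorphisms}
We will use the following two results.

\begin{theorem}\label{t_def}
\begin{enumerate}
\item The deformations of a weak Fano manifold are unobstructed.
\item If $n\ge2$ and $X=(\PP^2)^{[n]}$, then $h^0(X,T_X)=8$ and $h^1(X,T_X)=10$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{San14} for (1), and \cite{Boi12,Hit12} for (2).
\end{proof}

Let $\mathcal I\to U\times U$ be the scheme of triples $(w,w',\phi)$, where $\phi\colon\mathcal X_w\to\mathcal X_{w'}$ is an isomorphism.

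\begin{lemma}\label{l_isom}
The scheme $\mathcal I$ is of finite type, and each of its irreducible components has dimension at least $50=\dim U+\dim G$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a relatively very ample line bundle on $\mathcal X$ with no higher cohomology on the fibres. The group $\Pic(\mathcal X_w)=H^2(\mathcal X_w,\Z)$ is torsion-free, and the class of $\Lambda$ is a combination of $H$ and $D$ which does not depend on $w$. By Proposition \ref{p_cubic}, every isomorphism between fibres preserves $\Lambda$. In particular, $\mathcal I$ is of finite type.

Let $r+1=h^0(\mathcal X_w,\Lambda)$ and let $c=\dim\PGL_{r+1}$. Let $\tilde U\to U$ be the $\PGL_{r+1}$-bundle of the embeddings $\mathcal X_w\subseteq\PP^r$ defined by $|\Lambda|$. For such an embedding, the Euler sequence gives $h^0(T_{\PP^r}|_{\mathcal X_w})=c$ and $H^1(T_{\PP^r}|_{\mathcal X_w})=0$. By Theorem \ref{t_def}(1), the Hilbert scheme of $\PP^r$ is therefore smooth at the corresponding point, of dimension
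$$c+h^1(T_{\mathcal X_w})-h^0(T_{\mathcal X_w}).$$
As $\tilde U$ is connected, it maps to a single connected component $T$ of the smooth locus of this Hilbert scheme. By Theorem \ref{t_def}(2), we have $\dim T=c+2$.

Since $T$ is smooth, every component of $\tilde U\times_T\tilde U$ has dimension at least
$$2(26+c)-(c+2)=50+c.$$
But $\tilde U\times_T\tilde U$ is a $\PGL_{r+1}$-bundle over $\mathcal I$.
\end{proof}

\subsection{Proof of Theorem \ref{t_main}}

\begin{proof}[Proof of Theorem \ref{t_main}]
By Theorems \ref{t_BP} and \ref{t_collinear}, it suffices to show that $N_w$ is trivial for every $w\in U$.

By Theorem \ref{t_collinear}, the fibre of the first projection $\mathcal I\to U$ over $w$ is the image of $G\times N_w$. By Theorem \ref{t_finite}, it has dimension at most $\dim G$. Lemma \ref{l_isom} then implies that every component of $\mathcal I$ dominates $U$. Over $U_0$, all the isomorphisms are natural, by Proposition \ref{p_general}. Thus the natural isomorphisms contain a dense Zariski open subset of $\mathcal I$, and so they are dense in the analytic topology.

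Let $\phi\in N_w$. We may find $w_k\in U$ and $g_k=(g_k^i)_{i\in\Z/3\Z}\in G$ such that
$$(w_k,\,g_kw_k,\,(g_k)_*)\longrightarrow(w,w,\phi)\qquad\text{in }\mathcal I.$$
We claim that $g_k$ converges to the identity.

Fix $\ell\in\PP(V_n)$, and choose $z_k\in\mathcal Z_{w_k}$ with $p(z_k)=\ell$. Since $\mathcal Z$ is proper over $U$, every subsequence of $(z_k)$ has a further subsequence which converges to some $z\in\mathcal Z_w$ with $p(z)=\ell$. Along it, Lemma \ref{l_Z} gives
$$g^n_k(\ell)=p\big((g_k)_*z_k\big)\longrightarrow p(\phi(z))=p(z)=\ell.$$
Hence $g_k^n(\ell)\to\ell$ for every $\ell$, and so $g^n_k\to1$ in $\PGL(V_n)$.

Now represent $g^{n-1}_k$ by matrices of norm one, and let $\gamma\neq0$ be the limit of a subsequence. The map $g_k^{n-1}\otimes g_k^n$ carries $R_{n-1}(w_k)$ to $R_{n-1}(g_kw_k)$, and both spaces converge to $R_{n-1}(w)$. Thus $\gamma\otimes1$ maps $R_{n-1}(w)$ into itself. By Corollary \ref{c_schur}, $\gamma$ is a scalar. Therefore $g^{n-1}_k\to1$. Repeating the argument, we get $g^{n-2}_k\to1$, and the claim is proved.

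Since $G$ acts continuously on $\mathcal X$, the automorphism $\phi$ is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_elliptic}]
Each of the two projections embeds $E$ as a plane cubic \cite{ATV90}. So it identifies $A_1$ with the space of sections of $L_0=\OO_E(1,0)$, respectively of $L_1=\OO_E(0,1)$. The Koszul complex shows that $R$ is the space of all the bilinear forms which vanish on $E$. Thus the pairs $(h_0,h_1)$ which preserve $R$, taken up to scalars, are the automorphisms of $E$ which preserve the isomorphism classes of $L_0$ and $L_1$. By Theorem \ref{t_main}, $\Aut(\Hilb^n(A))$ is therefore the stabiliser of $L_0$ and $\tau$ in $\Aut(E)$.

The translations of $E$ act trivially on $\Pic^0(E)$, and they act transitively on $\Pic^3(E)$ with stabiliser $(\Z/3\Z)^2$. The exact sequence follows.
\end{proof}

\end{document}
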